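# Exotic Covariant & Contravariant Homotopy Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Covariant and Contravariant model structures on simplicial sets are not determined by their homotopy categories. For each $n$ we construct infinitely many finite simplicial sets whose Contravariant model structures are pairwise not Quillen equivalent, although they have the same homotopy $n$-category and the same mapping spaces. We also construct two inequivalent such theories whose homotopy $n$-categories agree for every $n$. In particular, an $\infty$-topos is not determined by its homotopy $n$-categories. For marked simplicial sets the opposite happens: the homotopy category of the Cartesian model structure determines the base up to Morita equivalence.

**Contents**

1. Introduction
2. Twisted presheaf categories
3. Euler classes
4. Examples

## 1 Introduction

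**1.1.** Let $A$ be a simplicial set. In [Ngu], Nguyen obtains from one formalism of directed cylinders both Joyal's Contravariant model structure $\mathbf{RFib}(A)$ and Lurie's Cartesian model structure $\mathbf{Cart}(A^\sharp)$, together with their duals. They present the $\infty$-categories of presheaves on $A$ with values in spaces and in $\infty$-categories. Presheaves of spaces determine $A$ up to *Morita equivalence*, that is, up to equivalence of idempotent completions. One would like to know how much of this information is already contained in the homotopy category.

In stable homotopy theory this is the rigidity problem. Schwede proved that spectra are rigid [Schw]. Exotic models were found by Schlichting [Schl] and Dugger–Shipley [DS], and Patchkoria–Pstrągowski obtain equivalences of homotopy $n$-categories in a finite range [PP]. Unstably, the question goes back to Grothendieck's *inspiring assumption* on self-equivalences of the homotopy category of spaces [Gro]. Renaudin recovers a combinatorial model category from its derivator [Ren], which involves diagrams of all dimensions.

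**1.2.** We show that over a general base no finite amount of coherence determines $\mathbf{RFib}(A)$. For every $n$ there are infinitely many *finite* simplicial sets whose Contravariant model structures are pairwise inequivalent but have equivalent homotopy $n$-categories, see Theorem 4.1. These equivalences even preserve the homotopy types of all mapping spaces. There are also two inequivalent Contravariant model structures whose homotopy $n$-categories are equivalent for *all* $n$, see Theorem 4.3. All these model structures present $\infty$-toposes. We know of no earlier example of inequivalent $\infty$-toposes with equivalent homotopy categories.

Small $\infty$-categories with the same homotopy $n$-category are easy to find. The difficulty is to keep their difference hidden from all presheaves. We twist a diagram of acyclic spaces by a fibration over a simplicial complex. Every essential map out of one of these spaces is supported on a simplex, and over a simplex the fibration is trivial. The twist can therefore only be seen through long chains of morphisms.

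**1.3.** Markings remove this phenomenon. For arbitrary simplicial sets $A$ and $B$, the homotopy categories of $\mathbf{Cart}(A^\sharp)$ and $\mathbf{Cart}(B^\sharp)$ are equivalent if and only if $A$ and $B$ are Morita equivalent, see Theorem 4.6. So the two main examples of [Ngu] give opposite answers to the question in 1.1.

**1.4.** Several ingredients are due to others. We use acyclic maps as epimorphisms following [HH] and [Rap], and the phantom map in Theorem 4.3 is Gray's [Gra]. The proof of Theorem 4.6 uses the idea of Barwick and Kan that $\infty$-categories are localizations of posets [BK]. As in Toën's work [Toë], it begins by recognizing $\Delta^1$ up to reversal. Our exotic examples rely on perfect fundamental groups in the mapping spaces of the base. We make no claim about $\mathbf{RFib}(A)$ for bases without them, such as ordinary categories.

## 2 Twisted presheaf categories

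**2.1.** We write $\mathcal S$ for the $\infty$-category of spaces, $\mathcal P(A)=\mathrm{Fun}(A^{op},\mathcal S)$, and $y$ for the Yoneda embedding. By straightening [HTT, 2.2.1.2, 3.2.0.1, 4.2.4.4], $\mathbf{RFib}(A)$ presents $\mathcal P(A)$ and $\mathbf{Cart}(A^\sharp)$ presents $\mathrm{Fun}(A^{op},\mathrm{Cat}_\infty)$. Covariant statements follow on replacing $A$ by $A^{op}$.

The homotopy $n$-category $h_n\mathcal C$ is obtained by $(n-1)$-truncating mapping spaces. We put $h=h_1$ and $\mathcal H=h\mathcal S$, and we identify categories with their nerves. Large simplicial sets are taken in a larger universe.

**2.2.** We use three standard facts.

(a) A map of connected spaces $Y\to Y'$ is *acyclic* if its fibre has the integral homology of a point. Acyclic maps are stable under pushout. For such a map, $\mathrm{Map}(Y',K)\to \mathrm{Map}(Y,K)$ is the inclusion of the components of those maps which kill the kernel of $\pi_1Y\to\pi_1Y'$ [Rap, Theorem 2.1 and §3.2].

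(b) The total $\infty$-category of the left fibration classified by $M\colon R\to\mathcal S$ is the colimit of the $\infty$-categories $M(\sigma)\times R_{\tau/}$, indexed by the twisted arrows $\sigma\to\tau$ of $R$ [GHN].

(c) Pullback along a left or a right fibration preserves categorical equivalences [HTT, 3.3.1.3].

**Construction 2.3.** Fix a simplicial complex $\Sigma$ and an acyclic group $H$. Let $R$ be the poset of non-empty simplices of $\Sigma$, with a morphism $\sigma\to\tau$ when $\sigma\supseteq\tau$. Let $\hat R=R\cup\{\emptyset\}$. The groups $G_\sigma=H^\sigma$, with the projections between them, form a diagram on $\hat R$.

A *twist* is a functor $X\colon R\to\mathcal S$ with connected values which inverts all morphisms. Equivalently, it is a fibration over $|\Sigma|$ with connected fibres. Two twists are *$d$-equivalent* if their restrictions to the $d$-skeleton of the nerve of $R$ are equivalent.

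For a twist $X$, define $M_X\colon\hat R\to\mathcal S$ by $M_X(\emptyset)=*$ and
$$M_X(\sigma)=\big(BG_\sigma\times X(\sigma)\big)\sqcup_{X(\sigma)}* ,$$
where $X(\sigma)$ is included at the base point of $BG_\sigma$. By van Kampen's theorem, $\pi_1M_X(\sigma)=G_\sigma$. Each transition map $M_X(\sigma)\to M_X(\tau)$ is a pushout of $BG_\sigma\times X(\sigma)\to BG_\tau\times X(\sigma)$, and is therefore acyclic. Finally, define
$$\Gamma_X\colon\mathcal S\to\mathcal P(\hat R),\qquad \Gamma_X(K)=\mathrm{Map}(M_X(-),K).$$

**Construction 2.4.** Choose a simplicial set $D$ with a categorical equivalence to the total $\infty$-category of the left fibration classified by $M_X|_R$. Put
$$A_X=D^{\triangleleft}\sqcup_D R,$$
and denote the cone point by $\bot$.

**Lemma 2.5.**

1. *$\mathcal P(A_X)$ is equivalent to the $\infty$-category of triples $(P,K,\,P\to\Gamma_X(K)|_R)$ with $P\in\mathcal P(R)$ and $K\in\mathcal S$.*
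2. *If $\mathcal P(A_X)\simeq\mathcal P(A_{X'})$, then $M_X|_R\simeq M_{X'}|_R\circ g$ for an automorphism $g$ of $R$.*
3. *If $\Sigma$ is finite and $BH$ and the fibres of $X$ are finite complexes, then $A_X$ can be chosen to be a finite simplicial set.*

*Proof.* A presheaf on $A_X$ consists of a presheaf $P$ on $R$ and a cocone from $P|_D$ to a space $K$. The space of such cocones is
$$\lim\nolimits_D\mathrm{Map}(P,K)\simeq\mathrm{Nat}(M_X|_R,\mathrm{Map}(P,K))\simeq\mathrm{Nat}(P,\Gamma_X(K)|_R).$$
This proves (1).

Evaluation at $\bot$ is corepresented by the triple $(\emptyset,*)$. Evaluation at $\sigma$ is corepresented by $(y(\sigma),M_X(\sigma))$, with structure map given by the identity of $M_X(\sigma)$. Hence the representables other than $y(\bot)$ span a copy of $R$. None of them maps to $y(\bot)$, and $\mathrm{Map}(y(\bot),y(\sigma))\simeq M_X(\sigma)$ naturally in $\sigma$.

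All representables have contractible endomorphism spaces, so they have no proper retracts. They are therefore exactly the completely compact objects [HTT, 5.1.6.8], and any equivalence preserves them. It preserves $y(\bot)$, the only representable which maps to all the others. This proves (2).

Under the assumptions of (3), each $M_X(\sigma)$ is a finite space. The $\infty$-categories equivalent to finite simplicial sets include the finite spaces and are closed under finite products and finite colimits [Ker, §9.2.7]. By 2.2(b) we may choose $D$ finite. $\square$

The main result of this section is the following.

**Theorem 2.6.** *Let $n\ge1$ and let $X$ and $X'$ be $(n+1)$-equivalent twists. Then there is an equivalence*
$$F\colon h_n\mathcal P(A_X)\simeq h_n\mathcal P(A_{X'}).$$
*The induced equivalence of homotopy categories is enriched over $\mathcal H$. That is, it comes from homotopy equivalences $\mathrm{Map}(Z,Z')\simeq\mathrm{Map}(FZ,FZ')$ which respect composition up to homotopy.*

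The proof rests on a decomposition of $\Gamma_X(K)$ into representable presheaves.

**Definition 2.7.** The *support* of a map $\varphi\colon M_X(\sigma)\to K$ is the set of vertices $v\in\sigma$ such that $\varphi$ is non-trivial on the $v$-th factor of $\pi_1M_X(\sigma)=H^\sigma$. We write $\mathrm{Map}^{\mathrm{full}}(M_X(\sigma),K)$ for the union of the components of maps with support $\sigma$. Composition with a map $K\to K'$ can only shrink the support.

**Lemma 2.8.** *For $\sigma\in\hat R$, the transition maps induce a support-preserving equivalence*
$$\coprod_{\tau\subseteq\sigma}\mathrm{Map}^{\mathrm{full}}(M_X(\tau),K)\longrightarrow\mathrm{Map}(M_X(\sigma),K).$$

*Proof.* The map $M_X(\sigma)\to M_X(\tau)$ is acyclic and induces the projection $H^\sigma\to H^\tau$ on fundamental groups. Restriction along it therefore preserves supports. By 2.2(a), it identifies $\mathrm{Map}(M_X(\tau),K)$ with the space of maps whose support is contained in $\tau$. $\square$

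**Construction 2.9.** Consider the comma $\infty$-category of triples $(\tau,K,\psi\colon M_X(\tau)\to K)$ with $\tau\in\hat R$. Let $\mathcal K_X$ be the full subcategory on which $\psi$ has support $\tau$. It comes with projections
$$p\colon\mathcal K_X\to\mathcal S,\qquad s\colon\mathcal K_X\to\hat R,$$
and a tautological transformation $\psi\colon M_X\circ s\to p$.

**Lemma 2.10.** *The functor $p$ is a left fibration with fibres*
$$\kappa_X(K)=\coprod_{\tau\in\hat R}\mathrm{Map}^{\mathrm{full}}(M_X(\tau),K),$$
*and $\Gamma_X$ is the left Kan extension of $y\circ s$ along $p$.*

*Proof.* Let $(\tau,K,\psi)$ be an object and let $f\colon K\to K'$ be a map. Let $\tau_f$ be the support of $f\psi$, and let $\psi_f\colon M_X(\tau_f)\to K'$ be the factorization given by Lemma 2.8. By the same lemma, the space of morphisms over $f$ from $(\tau,K,\psi)$ to $(\tau',K',\psi')$ is empty unless $\tau'=\tau_f$. In that case it is the space of paths from $\psi_f$ to $\psi'$.

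Taking $f=\mathrm{id}$ identifies the fibres of $p$. For general $f$, we see that the morphism to $(\tau_f,K',\psi_f)$ is locally coCartesian. A locally coCartesian fibration whose fibres are $\infty$-groupoids is a left fibration [HTT, 2.4.2.4, 2.4.2.8].

By the Yoneda lemma, $\psi$ corresponds to a transformation $y\circ s\to\Gamma_X\circ p$, and so gives a map $p_!(y\circ s)\to\Gamma_X$. Left Kan extension along a left fibration is computed by colimits over the fibres; this is a form of the properness of left fibrations [Ngu, §4.1]. Evaluated at $K$ and $\sigma$, our map is therefore the equivalence of Lemma 2.8. $\square$

**Proposition 2.11.** *Let $J_0$ be a simplicial set of dimension at most $d$, let $J_0\to J$ be an inner anodyne map to an $\infty$-category, and let $J\to\mathcal H$ be a functor. Put $\mathcal S_J=\mathcal S\times_{\mathcal H}J$. If $X$ and $X'$ are $d$-equivalent, then the restrictions of $\Gamma_X$ and $\Gamma_{X'}$ to $\mathcal S_J$ are equivalent.*

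*Proof.* Fix an equivalence $\beta\colon X'\simeq X$ over the $d$-skeleton of $R$. Put $\mathcal E=\mathcal K_X\times_{\mathcal H}J$. We first construct an equivalence $\alpha\colon M_{X'}\circ s\simeq M_X\circ s$ of functors on $\mathcal E$.

The functor $\pi_0\kappa_X\colon\mathcal S\to\mathrm{Set}$ factors through $\mathcal H$. Its restriction to $J$ classifies a left fibration $\bar{\mathcal E}\to J$ with discrete fibres. The support defines a functor $\bar s\colon\bar{\mathcal E}\to\hat R$, and $s$ is the composite $\mathcal E\to\bar{\mathcal E}\to\hat R$.

Let $\mathcal E^\circ\subseteq\mathcal E$ and $\bar{\mathcal E}^\circ\subseteq\bar{\mathcal E}$ be the full subcategories on which the support is non-empty. No morphism enters them from outside, so their inclusions are right fibrations. Applying 2.2(c) twice, we see that
$$\bar{\mathcal E}^\circ_0=\bar{\mathcal E}^\circ\times_JJ_0\longrightarrow\bar{\mathcal E}^\circ$$
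is a categorical equivalence. It is also bijective on vertices.

In a left fibration with discrete fibres, a simplex lying over a degenerate simplex is degenerate. So $\bar{\mathcal E}_0^\circ$ has dimension at most $d$, and $\bar s$ maps it into the $d$-skeleton of $R$. Thus $\beta$ pulls back to $\bar{\mathcal E}^\circ_0$. We extend it to $\bar{\mathcal E}^\circ$ and pull it back to $\mathcal E^\circ$. By the formula of Construction 2.3, this gives $\alpha$ on $\mathcal E^\circ$.

Outside $\mathcal E^\circ$, both $M_X\circ s$ and $M_{X'}\circ s$ take the value $*$. They are therefore right Kan extensions of their restrictions to $\mathcal E^\circ$, and $\alpha$ extends to $\mathcal E$.

The components of $\alpha$ induce the identity on the groups $G_\tau$, so they preserve supports. The transformation $\psi\circ\alpha\colon M_{X'}\circ s\to p$ thus defines a functor
$$\Phi\colon\mathcal K_X\times_{\mathcal H}J\longrightarrow\mathcal K_{X'}\times_{\mathcal H}J$$
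over $\mathcal S_J\times\hat R$.

Each fibre of $\mathcal E\to\mathcal S_J$ maps to a discrete set of vertices of $\bar{\mathcal E}$. On the summand $\mathrm{Map}^{\mathrm{full}}(M_X(\tau),K)$ of this fibre, $\Phi$ is therefore precomposition with one fixed equivalence $M_{X'}(\tau)\simeq M_X(\tau)$, the one induced by $\beta_\tau$. So $\Phi$ is a fibrewise equivalence of left fibrations over $\mathcal S_J$, and hence an equivalence.

The Kan extensions in Lemma 2.10 are computed fibrewise, so they commute with restriction to $\mathcal S_J$. Since $\Phi$ commutes with $s$, it identifies the two restricted Kan extensions. $\square$

*Proof of Theorem 2.6.* Let $J_0$ be the $(n+1)$-skeleton of $\mathcal H$, and factor its inclusion as $J_0\to J\to\mathcal H$ as in Proposition 2.11. Write $\mathcal C=\mathcal P(A_X)$ and $\mathcal C'=\mathcal P(A_{X'})$. Both map to $\mathcal H$ by evaluation at $\bot$. Lemma 2.5(1) and Proposition 2.11 give an equivalence over $J$,
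$$\mathcal C\times_{\mathcal H}J\simeq\mathcal C'\times_{\mathcal H}J.\tag{$*$}$$

If $\mathcal D$ has $(n-1)$-truncated mapping spaces, then $\mathrm{Fun}(\Delta^j,\mathcal D)\to\mathrm{Fun}(\partial\Delta^j,\mathcal D)$ is an equivalence for $j\ge n+2$. Since $\mathcal H$ is obtained from $J_0$ by attaching such simplices, $h_nJ\simeq\mathcal H$. In other words, $J\to\mathcal H$ is essentially surjective and has $(n-1)$-connected fibres on mapping spaces. Both properties pass to $\mathcal C\times_{\mathcal H}J\to\mathcal C$, which therefore induces an equivalence on $h_n$. The same holds for $\mathcal C'$. Applying $h_n$ to $(*)$ gives $F$.

Every morphism $f$ of $\mathcal H$ is an edge of $J_0$. Over this edge, $(*)$ identifies the components of $\mathrm{Map}(Z,Z')$ lying over $f$ with those of $\mathrm{Map}(FZ,FZ')$ lying over $f$. Every composable pair in $\mathcal H$ spans a $2$-simplex of $J_0$. Restricting $(*)$ to these simplices gives compatibility with composition. $\square$

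## 3 Euler classes

**3.1.** The $\infty$-category $\mathcal P(A_X)$ does see the twist. We show that, for suitable $H$, it detects whether the Euler class of $X$ vanishes.

**Definition 3.2.** Let $k$ be a commutative ring spectrum and let $W\colon I\to\mathcal S$ be a diagram. In $\mathrm{Fun}(I,\mathrm{Mod}_k)$ form the cofibre sequence
$$k\otimes W\longrightarrow k\xrightarrow{\ e_k(W)\ }c_k(W),$$
where $k\otimes W$ denotes unreduced chains. We call $e_k(W)$ the *Euler class* of $W$. It vanishes if and only if $k\otimes W\to k$ has a section. For an oriented sphere bundle and $k=H\mathbb F_p$, it is the usual Euler class modulo $p$.

The map from a join $W*W'$ to the point is the pushout product of $W\to*$ and $W'\to*$. Taking cofibres gives
$$c_k(W*W')\simeq c_k(W)\otimes_k c_k(W'),\qquad e_k(W*W')=e_k(W)\otimes e_k(W').$$

**3.3.** Let $U$ be Higman's group. It is infinite and acyclic, and $BU$ is a finite complex [DV]. For an integer $m\geq 0$ put $H_m=U^{m+1}$. Let $H_\infty$ be the restricted direct product of countably many copies of $U$. All these groups are acyclic.

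**Theorem 3.4.** *Let $0\le m\le\infty$ and take $H=H_m$ in Construction 2.3. Let $X$ and $X'$ be twists such that $c_k(X)$ and $c_k(X')$ have no homotopy in degrees above $m$. If $\mathcal P(A_X)\simeq\mathcal P(A_{X'})$, then $e_k(X)$ vanishes if and only if $e_k(X')$ does.*

**Lemma 3.5.** *Let $m<\infty$. Let $G$ be a group with $H_m$ as a direct factor, and let $T$ be a $G$-set on which $H_m$ acts freely. If $E$ is a spectrum with no homotopy above degree $m$, then $(E\otimes T)^{hG}$ has no homotopy in degrees $\geq0$.*

*Proof.* We first show that $H^i(U^r;N\otimes\mathbb Z[U^r])=0$ for all $i<r$ and all abelian groups $N$. There is nothing to prove for $r=0$. For $r>0$, finiteness of $BU$ gives
$$H^j(U;N\otimes\mathbb Z[U^r])\cong H^j(U;N\otimes\mathbb Z[U])\otimes\mathbb Z[U^{r-1}].$$
This is an induced $U^{r-1}$-module, and it is zero for $j=0$ because $U$ is infinite. The claim follows by induction from the Hochschild–Serre spectral sequence.

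The homotopy groups of $E\otimes T$ are induced $H_m$-modules, concentrated in degrees at most $m$. By the claim, their cohomology is concentrated in degrees at least $m+1$. So $(E\otimes T)^{hH_m}$ has no homotopy in degrees $\ge0$. This condition is preserved by limits, in particular by homotopy fixed points for $G/H_m$. $\square$

**Construction 3.6.** Let $M\colon R\to\mathcal S$ be a diagram. Let $\mathcal G\to R$ be the left fibration classified by the $1$-truncation $\tau_{\le1}M$. Under the equivalence
$$\mathrm{Fun}(R,\mathcal S)_{/\tau_{\le1}M}\simeq\mathrm{Fun}(\mathcal G,\mathcal S),$$
the map $M\to\tau_{\le 1}M$ corresponds to a diagram $W(M)\colon\mathcal G\to\mathcal S$. Whether $e_k(W(M))$ vanishes depends only on $M$ up to equivalence and reindexing by automorphisms of $R$.

**Proposition 3.7.** *Let $H=H_m$ and suppose that $c_k(X)$ has no homotopy above degree $m$. Then $e_k(W(M_X|_R))=0$ if and only if $e_k(X)=0$.*

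*Proof.* Here $\tau_{\le1}M_X(\sigma)=BG_\sigma$. The base points give a section of $\mathcal G\to R$. They also correspond to a diagram of sets $T$ on $\mathcal G$, where $T(\sigma)$ is the free transitive $G_\sigma$-set. Write $X$ also for its pullback to $\mathcal G$.

The equivalence of Construction 3.6 preserves pushouts. It sends the three terms $BG_\bullet\times X$, $X$ and $*$ of the pushout defining $M_X$ to $X$, $T\times X$ and $T$. Hence $W(M_X|_R)\simeq X*T$.

Put $E=c_k(X)$. By Definition 3.2, the Euler class of $X*T$ is the composite
$$k\xrightarrow{\ e_k(X)\ }E\xrightarrow{\ \mathrm{id}\otimes e_k(T)\ }E\otimes_k c_k(T).$$
It vanishes if $e_k(X)$ does.

Conversely, suppose the composite vanishes. The second map has fibre $E\otimes T$, so over $\mathcal G$ the class $e_k(X)$ lifts to an element of $\pi_0\lim_{\mathcal G}(E\otimes T)$. By 2.2(b), this limit is a limit of spectra
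$$\big(E(\tau)\otimes T(\tau)\big)^{hG_\sigma},\qquad \sigma\supseteq\tau\ne\emptyset .$$
Choose $v\in\tau$. The $v$-th factor $H$ of $G_\sigma$ acts freely on $T(\tau)$.

If $m<\infty$, Lemma 3.5 shows that these spectra have no homotopy in degrees $\geq 0$. If $m=\infty$, then $H$ has every $H_r$ as a direct factor. We apply the lemma to each truncation $\tau_{\le r}E(\tau)$ and pass to the limit of the Postnikov tower, with the same conclusion.

In both cases $\pi_0\lim_{\mathcal G}(E\otimes T)=0$. So $e_k(X)$ vanishes over $\mathcal G$. Restricting along the section, it vanishes over $R$. $\square$

*Proof of Theorem 3.4.* By Lemma 2.5(2), the diagrams $M_X|_R$ and $M_{X'}|_R$ are equivalent up to an automorphism of $R$. Now apply Construction 3.6 and Proposition 3.7. $\square$

## 4 Examples

### The Contravariant model structure

**Theorem 4.1.** *For every $n\ge1$ there is an infinite family of finite simplicial sets $A_\ell$ with the following properties.*

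1. *The homotopy $n$-categories of the model categories $\mathbf{RFib}(A_\ell)$ are all equivalent.*
2. *Their homotopy categories are all equivalent as categories enriched over $\mathcal H$.*
3. *No two of the $\infty$-categories $\mathcal P(A_\ell)$ are equivalent. In particular, no two of the model categories are connected by a zigzag of Quillen equivalences.*

*Proof.* Choose an even integer $q\ge n+2$. Let $\Sigma=\partial\Delta^{q+1}$, so that $|\Sigma|=S^q$, and let $H=H_q$. For each odd prime $\ell$, let $X_\ell$ be the pullback of the unit tangent bundle of $S^q$ along a map of degree $\ell$. Its Euler number is $2\ell$. Put $A_\ell=A_{X_\ell}$, which we may take to be finite by Lemma 2.5(3).

The inclusion of the $(q-1)$-skeleton of any triangulation of $S^q$ is null-homotopic. So all the $X_\ell$ are $(q-1)$-equivalent to the constant twist $S^{q-1}$. Since $q-1\ge n+1$, Theorem 2.6 gives (1) and (2).

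Let $\ell\neq\ell'$ and take $k=H\mathbb F_\ell$. Both $c_k(X_\ell)$ and $c_k(X_{\ell'})$ have homotopy only in degree $q$. We have $e_k(X_\ell)=0$ and $e_k(X_{\ell'})\neq0$. Theorem 3.4 gives (3). $\square$

**Corollary 4.2.** *For every $n\geq 1$ there is a finite simplicial set $A$ and a self-equivalence of $h_n\mathcal P(A)$ which is not induced by a self-equivalence of $\mathcal P(A)$.*

*Proof.* Take $A=A_3\sqcup A_5$, so that $\mathcal P(A)=\mathcal P(A_3)\times\mathcal P(A_5)$. Exchange the two factors of $h_n\mathcal P(A)$ using Theorem 4.1(1). A lift would restrict to an equivalence $\mathcal P(A_3)\times\{\emptyset\}\simeq\{\emptyset\}\times\mathcal P(A_5)$, which does not exist. $\square$

**Theorem 4.3.** *There are simplicial sets $A$ and $B$ such that*
$$h_n\mathcal P(A)\simeq h_n\mathcal P(B)\quad\text{for every }n\geq 1,$$
*while the $\infty$-toposes $\mathcal P(A)$ and $\mathcal P(B)$ are not equivalent.*

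*Proof.* We use a non-zero stable cohomotopy class $\delta\in\pi^3_s(\mathbb{CP}^\infty)$ which vanishes on every $\mathbb{CP}^r$ [Gra]. We recall why one exists.

The image of the reduced group $\tilde\pi^2_s(\mathbb{CP}^r)$ in $\tilde\pi^2_s(\mathbb{CP}^1)=\mathbb Z$ is non-zero by Serre's finiteness theorem. It is divisible by every prime $p\le r$, because the first Steenrod power sends the generator $x\in H^2(\mathbb{CP}^r;\mathbb F_p)$ to $x^p\neq0$. So this tower of countable groups is not Mittag-Leffler, and its $\lim^1$ is non-zero. The Milnor sequence provides $\delta$.

Let $\Sigma$ be a triangulation of $\mathbb{CP}^\infty$ and let $H=H_\infty$. Regard $\delta$ as a map $|\Sigma|\to QS^3$, where $Q$ denotes the free infinite loop space. Let $X$ be the pullback of the path fibration along $\delta$. Its fibre $QS^2$ is connected. Let $X'$ be the constant twist $QS^2$, and put $A=A_X$ and $B=A_{X'}$.

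The map $\delta$ is null on every skeleton, so $X$ and $X'$ are $d$-equivalent for all $d$. Theorem 2.6 gives the equivalences of homotopy $n$-categories.

Now let $k=\mathbb S$ be the sphere spectrum. Then $e_{\mathbb S}(X')=0$, since $X'$ has a section. View $\delta$ as a map $\mathbb S\to\mathbb S^3$ of constant diagrams on $R$. Its composite with $\mathbb S\otimes X\to\mathbb S$ is null by the definition of $X$. If $e_{\mathbb S}(X)$ vanished, then $\mathbb S\otimes X\to\mathbb S$ would have a section, and $\delta$ would be zero. So $e_{\mathbb S}(X)\neq0$, and Theorem 3.4 applies with $m=\infty$. $\square$

**Remark 4.4.** For these $A$ and $B$, the homotopy categories of $\mathbf{RFib}(A\times D)$ and $\mathbf{RFib}(B\times D)$ are equivalent for every finite-dimensional simplicial set $D$. Indeed, $\mathcal C\to h_n\mathcal C$ lifts against $\partial\Delta^j\to\Delta^j$ for $j\le n+1$. Hence $h\mathrm{Fun}(D^{op},\mathcal C)$ depends only on $h_n\mathcal C$ once $\dim D\le n-1$. The equivalences we obtain depend on the dimension bound.

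### The Cartesian model structure

**4.5.** The argument of Section 2 has no analogue for presheaves of $\infty$-categories, because non-invertible transformations can connect maps with different supports. In fact the base can then always be recovered.

**Theorem 4.6.** *Let $A$ and $B$ be simplicial sets. The homotopy categories of $\mathbf{Cart}(A^\sharp)$ and $\mathbf{Cart}(B^\sharp)$ are equivalent if and only if $A$ and $B$ are Morita equivalent.*

**4.7.** Since $\mathrm{Cat}_\infty$ is idempotent complete, $\mathrm{Fun}(A^{op},\mathrm{Cat}_\infty)$ depends only on the idempotent completion of $A$. This proves one implication. For the other, we may assume that $A$ and $B$ are idempotent complete $\infty$-categories. Put
$$\mathcal X=\mathrm{Fun}(A^{op},\mathrm{Cat}_\infty),\qquad\mathcal Y=\mathrm{Fun}(B^{op},\mathrm{Cat}_\infty),$$
and fix an equivalence $F\colon h\mathcal X\to h\mathcal Y$.

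We write $[-,-]$ for morphisms in a homotopy category, and we identify an $\infty$-category with the corresponding constant presheaf. Products, coproducts and exponentials in $\mathcal X$ retain their universal properties in $h\mathcal X$, so $F$ preserves them.

An $\infty$-category $C$ is *gaunt* if all the spaces $\mathrm{Map}(\Delta^j,C)$ are discrete. Equivalently, it is an ordinary category whose only isomorphisms are identities. The gaunt-valued objects of $h\mathcal X$ form the ordinary category of presheaves of gaunt categories on $hA$.

**Lemma 4.8.**

1. *Every lattice object of $h\mathcal X$ is gaunt-valued.*
2. *If $Z\to Z'$ is a monomorphism in $h\mathcal X$ and $Z'$ is gaunt-valued, then each $Z(a)$ is a subcategory of $Z'(a)$.*
3. *$F$ and its inverse preserve set-valued objects.*

*Proof.* For (1), it suffices to show that a lattice object $Y$ of $\mathcal H$ is discrete. Let $f\colon S^r\to Y$ with $r\geq1$, and let $c$ be the constant map into the same component. Put $u=f\wedge c$, so that $u\vee c=c$. The map
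$$(u\circ\mathrm{pr}_1)\vee(u\circ\mathrm{pr}_2)\colon S^r\times S^r\to Y$$
is null on both axes, and hence on their union. The diagonal factors through this union up to homotopy, so $u=u\vee u$ is null. Thus $f\wedge c=c$. Dually $f\vee c=c$, and so $f=c$.

For (2), apply injectivity to $[K\times\Delta^j\times y(a),Z]=[K,\mathrm{Map}(\Delta^j,Z(a))]$, with $K$ a point or a sphere.

For (3), we show that the set-valued objects are those admitting a monomorphism to a Boolean algebra object. The values of a Boolean algebra object are gaunt by (1). They are group objects in categories under symmetric difference, hence groupoids, hence sets. By (2), its subobjects are set-valued as well. Conversely, a set-valued $Z$ embeds in the presheaf of Boolean algebras $a\mapsto\prod_{a'\to a}2^{Z(a')}$, where the product runs over morphisms of $hA$. $\square$

**Lemma 4.9.** *After composing $F$ with the functor $(-)^{op}$ over some connected components of $B$, there are isomorphisms $Q\cong F(Q)$, natural in the poset $Q$.*

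*Proof.* Put $I=F(\Delta^1)$. It is a bounded lattice object, so it is gaunt-valued. For set-valued $V$, the map $[V,1\sqcup1]\to[V,\Delta^1]$ is bijective, so the same holds for $I$. Taking $V=\pi_0y(b)$ shows that $I(b)$ has exactly the two objects $0$ and $1$.

The morphisms of $I(b)$ form a lattice with bottom $\mathrm{id}_0$ and top $\mathrm{id}_1$, and the lattice operations are functors. For $e\colon0\to0$ and $f,g\colon0\to1$ we obtain
$$e=e\wedge e=(e\wedge\mathrm{id}_0)\circ(\mathrm{id}_0\wedge e)=\mathrm{id}_0,$$
$$f\wedge g=(f\wedge\mathrm{id}_1)\circ(\mathrm{id}_0\wedge g)=f.$$
By symmetry $f=g$. Endomorphisms of $1$ and morphisms $1\to0$ are treated in the same way. So $I(b)$ is a poset.

For set-valued $Z$, the map $[1,Z]\to[\Delta^1,Z]$ is bijective, so the same holds for $I$. Taking for $Z$ the right Kan extension of the two-element set from the object $b$ shows that $I(b)$ is connected. Thus $I(b)$ is $\Delta^1$ with one of its two orientations. The orientation is constant on each component of $B$. After reversing it where necessary, $F$ preserves $\Delta^1$ together with its endpoints.

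A poset $Q$ embeds in a power of $\Delta^1$, so $F(Q)$ is poset-valued by Lemma 4.8(2). Applying $F$ to the elements $1\to Q$ and to the relations $\Delta^1\to Q$ defines a map $c_Q\colon Q\to F(Q)$. A map from $Q$ to a poset-valued object is determined by its values on elements, so $c_Q$ is natural.

The same construction for $F^{-1}$ gives $c'_Q\colon Q\to F^{-1}(Q)$. The composites $F(c'_Q)\circ c_Q$ and $F^{-1}(c_Q)\circ c'_Q$ fix all elements and are therefore identities. So $c_Q$ is invertible. $\square$

We normalize $F$ in this way from now on.

**Lemma 4.10.** *$F$ and its inverse preserve representable presheaves.*

*Proof.* An object $Z$ is space-valued if and only if $Z\to Z^{\Delta^1}$ is invertible. So $F$ restricts to $h\mathcal P(A)\simeq h\mathcal P(B)$. A map in $\mathcal P(A)$ is pointwise surjective on $\pi_0$ if and only if it induces injections on maps into all set-valued objects. So this class of maps is preserved too.

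Representables are projective with respect to these maps. They are also non-empty and indecomposable under coproducts. Conversely, a projective object is a retract of a coproduct of representables. If it is non-empty and indecomposable, it is a retract of a single one. It is then representable, because $A$ is idempotent complete. $\square$

**4.11.** Every simplicial set $C$ admits a map $Q\to C$ from a poset which is a localization and remains one after any pullback [Ker, §6.3.7]. Localizations are epimorphisms in $h\mathrm{Cat}_\infty$.

**Lemma 4.12.** *The functor $h\mathrm{Cat}_\infty\to\mathrm{Fun}(\mathrm{Pos}^{op},\mathrm{Set})$ sending $C$ to $[-,C]$ is fully faithful.*

*Proof.* Let $t\colon[-,C]\to[-,C']$ be a natural transformation, and choose $u\colon Q\to C$ as in 4.11. An edge is invertible exactly when its class factors through $\Delta^0$. By naturality, $t(u)$ inverts every edge inverted by $u$. So $t(u)=fu$ for a unique $f\in[C,C']$.

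Given a map $g\colon Q'\to C$ from a poset, choose a localization $Q''\to Q'\times_CQ$ from a poset. Let $v\colon Q''\to Q'$ and $w\colon Q''\to Q$ be the projections. Then
$$t(g)v=t(gv)=t(uw)=fuw=fgv.$$
Since $v$ is a composite of localizations, it is an epimorphism. Hence $t(g)=fg$. $\square$

*Proof of Theorem 4.6.* Let $a\in A$ and $b\in B$ correspond under Lemma 4.10. For posets $Q$ and objects $Z\in\mathcal X$, Lemma 4.9 gives natural bijections
$$[Q,Z(a)]=[Q\times y(a),Z]\cong[Q\times y(b),FZ]=[Q,(FZ)(b)].$$
By Lemma 4.12 they come from equivalences $\varepsilon\colon Z(a)\simeq(FZ)(b)$, natural in $Z\in h\mathcal X$. When $Z$ is a constant poset, $\varepsilon$ is the identification of Lemma 4.9.

Choose a localization $P\to A$ from a poset, and consider
$$L\colon A^{op}\to(\mathrm{Cat}_\infty)_{/P},\qquad L(a)=P\times_AA_{a/}.$$
This functor is fully faithful. Indeed, it is the composite of the Yoneda embedding, the restriction $\mathrm{Fun}(A,\mathcal S)\to\mathrm{Fun}(P,\mathcal S)$, and the inclusion of the left fibrations over $P$.

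We can regard $L$ as a single morphism $L\to P$ in $\mathcal X$. Applying $F$ and choosing a representative gives a morphism $L'\to P$ in $\mathcal Y$, that is, a functor
$$L'\colon B^{op}\to(\mathrm{Cat}_\infty)_{/P}.$$
Mapping spaces into $P$ are discrete, so $\varepsilon$ gives equivalences $L(a)\simeq L'(b)$ over $P$. Thus $L$ and $L'$ have the same essential image.

It remains to show that $L'$ is fully faithful. Let $a,a'$ correspond to $b,b'$, and let $Q$ be a poset. Then $F$ gives a bijection
$$[Q,\mathrm{Map}(a,a')]=[Q\times y(a),y(a')]\cong[Q\times y(b),y(b')]=[Q,\mathrm{Map}(b,b')].$$
An element $\mu$ on the left induces a functor $Q\times L(a')\to L(a)$, and $F(\mu)$ induces a functor $Q\times L'(b')\to L'(b)$. We claim that these two functors correspond under $\varepsilon$.

We may check this after precomposing with $Q\times x$, where $x\colon Q'\to L(a')$ is a localization from a poset. Regard $x$ as a map $Q'\times y(a')\to L$. The first functor then becomes the composite
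$$Q'\times Q\times y(a)\xrightarrow{\ Q'\times\mu\ }Q'\times y(a')\xrightarrow{\ x\ }L.$$
The second becomes the image of this composite under $F$. This proves the claim.

Consequently, after applying $[Q,-]$, the map
$$\mathrm{Map}(b,b')\longrightarrow\mathrm{Map}_{/P}(L'(b'),L'(b))$$
is identified with the corresponding map for $L$, which is a bijection. Every space has the homotopy type of a poset, so this map is an equivalence. Hence $L'$ is fully faithful. Since $L$ and $L'$ have the same essential image, $A\simeq B$. $\square$

**Remark 4.13.** The finite simplicial sets $A_\ell$ of Theorem 4.1 are pairwise not Morita equivalent. Their Cartesian model structures therefore have pairwise inequivalent homotopy categories, while their Contravariant model structures all have the same homotopy $n$-category.
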